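\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spinc}{\textnormal{spin}^{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
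\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Spinor excision and non-symplectic loops of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem that, on any closed symplectic 4-manifold, no nontrivial combination of generalized Dehn twists along homologically distinct $(-1)$- and $(-2)$-spheres satisfying the adjunction formula is homotopic to a loop of symplectomorphisms. The original proof computes family Seiberg-Witten invariants through monopole Floer homology. We eliminate the connection from the equations and compute the invariants by a straight-line homotopy and a rotation of spinors. No Floer theory, gluing of solutions or finite-dimensional approximation is used. The same computation produces $\Z^\infty$-summands in fundamental groups of diffeomorphism groups.
\end{abstract}

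\maketitle

\section{Introduction}

The family Seiberg-Witten invariant counts monopoles on the fibers of a bundle of 4-manifolds \cite{Ruberman,LiLiu}. Kronheimer \cite{Kronheimer} showed how to combine it with Taubes's theorems to obstruct families of symplectic forms. The hard part of applying this obstruction is computing the invariant. Smirnov \cite{Smirnov} did so for certain bundles of complex surfaces, by algebraic geometry. Lin \cite{Lin} treated loops of diffeomorphisms supported near an embedded sphere, by extending the monopole Floer theory of Kronheimer-Mrowka \cite{KMbook} to families of cobordisms.

In this paper we replace Lin's computation by a direct one, and so obtain a simpler proof of the theorem on non-symplectic loops in \cite{Lin}. We state the topological results first and the formula behind them afterwards. Throughout, $M$ is a closed, connected, oriented smooth 4-manifold. We identify $H_2(M;\Z)$ with $H^2(M;\Z)$, and we write $\pi_1(\Diff(M))$ additively.

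\subsection{Loops that are not symplectic}
Let $S\subset M$ be a smoothly embedded sphere with $S\cdot S=-k$, where $k\in\{1,2\}$, and let $N$ be a closed tubular neighborhood of $S$. Its boundary $Y$ is $\SU(2)$ if $k=1$ and $\SU(2)/\pm1$ if $k=2$. The group $\SU(2)$ acts on $Y$ by right translations. The action of the diagonal circle extends over $N$, where it turns each normal disk $k$ times. A null-homotopy of this circle in $\SU(2)$ undoes the action across a collar of $Y$. Extending by the identity gives the \emph{generalized Dehn twist} $\gamma_S\in\pi_1(\Diff(M))$.

Suppose that $\omega$ is a symplectic form on $M$ with canonical class $K$. Let $R_M$ be the set of classes $\alpha\in H_2(M;\Z)$ that are represented by smoothly embedded spheres and satisfy
\[
(\alpha\cdot\alpha,\ K\cdot\alpha)=(-1,-1)\quad\text{or}\quad(-2,0),
\]
where classes of the second kind are taken up to sign. Our main goal is the following theorem, in the full generality of \cite[\S1.2]{Lin}.

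\begin{introthm}[Lin]\label{thm:main}
Let $(M,\omega)$ be a closed symplectic 4-manifold, and choose an embedded sphere $S_\alpha$ for each $\alpha\in R_M$. The loops $\gamma_{S_\alpha}$ form a basis of a free abelian subgroup of $\pi_1(\Diff(M))$. This subgroup meets the image of $\pi_1(\Symp(M,\omega))$ only in zero.
\end{introthm}

\begin{introcor}[Lin]\label{cor:main}
If a closed symplectic 4-manifold $(M,\omega)$ contains a smoothly embedded sphere of square $-1$ or $-2$, then $\pi_1(\Symp(M,\omega))\to\pi_1(\Diff(M))$ is not onto.
\end{introcor}

As explained in \cite{Lin}, these results extend Smirnov's examples and settle the four-dimensional case of a conjecture of McDuff \cite{McDuff} about blow-ups.

\subsection{Summands of infinite rank}
The second application of \cite{Lin} needs no symplectic form. It extends a theorem of Baraglia \cite{BaragliaK3} on the $K3$ surface. We write $d(\fs)$ for the expected dimension of the moduli space of a $\spinc$ structure $\fs$.

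\begin{introthm}[Lin]\label{thm:summand}
Suppose that $b_1(M)=0$ and that $M$ contains smoothly embedded $(-2)$-spheres $S_1,S_2,\dots$ in distinct homology classes. Assume one of the following.
\begin{enumerate}
\item $b^+(M)>1$, and $\SW(\fs)\neq0$ for some $\fs$ with $d(\fs)=0$.
\item $b^+(M)=1$, and some $\fs$ with $d(\fs)=0$ has $c_1(\fs)\cdot S_i=0$ for all $i$.
\end{enumerate}
Then $\pi_1(\Diff(M))$ has a $\Z^\infty$-summand, onto which a subsequence of the $\gamma_{S_i}$ projects to linearly independent elements. A subsequence of the $\gamma_{S_i}$ is itself a basis of a summand in case (2), and in case (1) if the integers $\SW(\fs)$ with $d(\fs)=0$ have greatest common divisor $1$.
\end{introthm}

\begin{rmk}
The condition on the divisor holds for every symplectic $M$. It does not appear in the statement in \cite[\S1.1]{Lin}. However, the homomorphisms used there take the values $\pm\SW(\fs)$ on the twists, as ours do, and we do not claim the last assertion without it.
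\end{rmk}

\subsection{Statement of the switching formula}
For a class $H\in H^2(M;\R)$ of positive square, let $\SW_H(\ft)$ and $\SW_H(\gamma,\ft)$ be the Seiberg-Witten invariants of $M$ and of a loop $\gamma$, taken in the chamber of $H$ (see Section \ref{sec:recall}). Everything above follows from one formula.

\begin{introthm}\label{thm:switch}
Let $S\subset M$ be a smoothly embedded sphere with $S\cdot S=-k$, where $k\in\{1,2\}$. Let $\ft$ be a $\spinc$ structure with $d(\ft)$ even, and put $n=c_1(\ft)\cdot S$. Choose $\fs\in\ft+\Z S$ with $|c_1(\fs)\cdot S|\le k$.
\begin{enumerate}
\item If $d(\ft)\ge0$, then $\SW_H(\ft)=\pm\SW_H(\fs)$.
\item If $d(\ft)=-2$, then $\displaystyle\SW_H(\gamma_S,\ft)=\pm\frac{n(n^2-k^2)}{24k}\,\SW_H(\fs)$.
\end{enumerate}
\end{introthm}

The formula is known; our contribution is its proof. Part (1) goes back to Fintushel-Stern \cite{FS}. Part (2) is derived in \cite{Lin} from a Floer-theoretic gluing formula, and Lin notes that it also follows from Liu's family blow-up and switching formulas \cite{Liu1,Liu2}. Related gluing theorems are proved in \cite{Froyshov,BK,BaragliaSpheres}. We neither use nor reprove Lin's gluing formula for a general cutting 3-manifold.

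The closest method is Bauer's proof of the connected sum theorem \cite{Bauer}. It was extended to families by Tomlin \cite{Tomlin}, and excision of this kind is applied near $(-2)$-spheres in \cite{KLMM}. We take three ideas from Bauer:
\begin{itemize}
\item turn off the quadratic terms on a neck of positive scalar curvature;
\item exchange pieces of two manifolds by a rotation, which preserves the Weitzenb\"ock formula;
\item control only the solutions in a bounded region.
\end{itemize}
Bauer carries the connection form through all his homotopies. Controlling it takes most of his proof: it needs elliptic estimates uniform in the length of the neck, obtained from weighted Sobolev spaces on tubular ends, and a maximum principle and decay estimates for 1-forms. The Seiberg-Witten invariant is then extracted from a stable cohomotopy class.

We avoid these steps. We first solve the curvature equation by a Green operator, which leaves an equation for the spinor alone. We then replace this operator, along a straight line, by a cut-off of the Green operator of one \emph{fixed} orbifold. The new equation is linear near $S$, so only spinors have to be rotated. The estimates that must be uniform in the neck length reduce to an interior estimate on a fixed ball and one integration by parts.

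The remaining ingredients follow \cite{Lin}: the index calculation for the twisted family, and the use of a sphere of largest area in the proof of Theorem \ref{thm:main}.

\subsection{Organization of the paper}
Section \ref{sec:recall} fixes conventions and states the standard results that we use. Section \ref{sec:model} describes the geometry near the sphere. Theorem \ref{thm:switch} is proved in Section \ref{sec:excision}, and the applications in Section \ref{sec:applications}.

\section{Background on the family Seiberg-Witten invariant}\label{sec:recall}

\subsection{Invariants of manifolds and of loops}
Fix a $\spinc$ structure $\ft$ and a homology orientation. A metric $g$ and a self-dual 2-form $\mu$ determine the equations
\begin{equation}\label{eq:SW}
D_A\phi=0,\qquad F_A^+=q(\phi)-i\mu
\end{equation}
for a positive spinor $\phi$ and a connection $A$ on the determinant line. We normalize $q$ by $\langle\rho(\xi)\phi,\phi\rangle=2\langle\xi,q(\phi)\rangle$ for $\xi\in i\Lambda^+$, where $\rho$ is Clifford multiplication. Then $|q(\phi)|^2=\frac12|\phi|^4$. With $s$ the scalar curvature, the Weitzenb\"ock formula reads
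\begin{equation}\label{eq:W}
\langle D_A^*D_A\phi,\phi\rangle=\langle\nabla_A^*\nabla_A\phi,\phi\rangle+\tfrac s4|\phi|^2+\langle F_A^+,q(\phi)\rangle .
\end{equation}
The expected dimension satisfies
\begin{equation}\label{eq:dim}
d(\ft+e)=d(\ft)+c_1(\ft)\cdot e+e\cdot e .
\end{equation}

Let $H\cdot H>0$, and let $H_g\ne0$ be the self-dual part of the $g$-harmonic representative of $H$. Define
\[
\Pi_H=\Big\{(g,\mu)\ \Big|\ \int_M\mu\wedge H_g>2\pi\,c_1(\ft)\cdot[H_g]\Big\}.
\]
No pair in $\Pi_H$ admits a reducible solution. The space $\Pi_H$ is a bundle of open half-spaces over the space of metrics, so it is contractible. It is preserved by the identity component of $\Diff(M)$.

If $d(\ft)=2m\ge0$, put $\SW_H(\ft)=\langle x^m,[\cM(\ft)]\rangle$. Here $\cM(\ft)$ is the moduli space of a generic pair in $\Pi_H$, and $x$ is the first Chern class of the base-point line bundle. If $d(\ft)<0$, put $\SW_H(\ft)=0$.

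Now let $d(\ft)=-2$. There are no solutions at a generic $p\in\Pi_H$, or along a generic path. For a loop $\gamma$ of diffeomorphisms based at the identity, fill the loop $\gamma^*p$ by a generic disk in $\Pi_H$. Define $\SW_H(\gamma,\ft)$ as the signed count of solutions over this disk, as in \cite{Ruberman}. The usual cobordism argument shows that the count is independent of the choices. It is additive under concatenation, so we obtain a homomorphism
\[
\SW_H(-,\ft):\pi_1(\Diff(M))\to\Z .
\]
It can also be computed on the bundle over $S^2$ with clutching function $\gamma$, from any family $\spinc$ structure extending $\ft$ and any generic family of pairs in $\Pi_H$. To see this, pull the bundle back along $D^2\to D^2/\partial D^2$.

A disk in $\Pi_H$ also lies in $\Pi_{H'}$ for all $H'$ near $H$. Hence both invariants depend only on the component of the positive cone containing $H$. When $b^+(M)>1$ there is one component, and we may drop $H$. In that case only finitely many $\ft$ have $\SW(\ft)\ne0$ \cite{Morgan}. When $b^+(M)=1$ and $b_1(M)=d(\ft)=0$, the wall-crossing formula gives $\SW_H(\ft)-\SW_{-H}(\ft)=\pm1$ \cite{KMgenus}.

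\subsection{Symplectic manifolds}
An $\omega$-compatible almost complex structure $J$ determines a metric $g_J$, a $\spinc$ structure $\fs_J$ with $c_1(\fs_J)=-K$ and $d(\fs_J)=0$, and a canonical connection $A_J$ on $K^{-1}$. Put
\[
p_{J,r}=(g_J,\ iF_{A_J}^++r\omega).
\]
This pair is natural under symplectomorphisms, and it lies in $\Pi_{[\omega]}$ for large $r$.

\begin{thm}[Taubes \cite{Taubes94,Taubes95}]\label{thm:taubes}
Let $(M,\omega)$ be a closed symplectic 4-manifold.
\begin{enumerate}
\item $\SW_{[\omega]}(\fs_J)=\pm1$.
\item Let $e\in H^2(M;\Z)$ be nonzero, with $e\cdot[\omega]\le0$. For all large $r$, the equations for $\fs_J+e$ at $p_{J,r}$ have no solution. In particular $\SW_{[\omega]}(\fs_J+e)=0$.
\end{enumerate}
\end{thm}

The threshold for $r$ in Taubes's proof of (2) is uniform when $J$ ranges over a compact family. The theorem is used in this form in \cite{Kronheimer,Smirnov}.

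\subsection{Euler classes}
We use the following standard consequences of Sard's theorem; see \cite{Brussee}. Let $\cF$ be a Fredholm section of a Hilbert bundle over a Hilbert manifold $\cB$, with compact zero set and oriented determinant line. The zero set of a small generic perturbation of $\cF$ defines a class $[\cF]\in H_*(\cB;\Z)$. This class is unchanged by any homotopy whose total zero set is compact. If $\cF=(\cF',0)$, where the second component takes values in a complex vector bundle $V$ of finite rank, then $[\cF]=e(V)\cap[\cF']$.

For a family of 4-manifolds we work, as usual, in local trivializations of the family. We use perturbations with smooth values, so that all zero sets consist of smooth sections.

\section{The geometry near the sphere}\label{sec:model}

Fix $S$, $\ft$ and $\fs$ as in Theorem \ref{thm:switch}, and write $M=X\cup_YN$. Give $Y$ the round metric of curvature $1$. The action of $\SU(2)$ on $Y$ is then isometric.

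\begin{lem}\label{lem:metric}
For every $\varepsilon>0$, the manifold $N$ has a circle-invariant metric with $s\ge6$ that is a round cylinder near $Y$. It also has an invariant closed 2-form $\Omega$, supported in the interior, with $\int_S\Omega=1$ and $|\Omega^+|\le\varepsilon$.
\end{lem}

\begin{proof}
Write $N\setminus S=(0,r_0]\times Y$. Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on $Y$, with $\sigma_1$ dual to the circle action and $d\sigma_1=2\sigma_2\wedge\sigma_3$. Since $S\cdot S<0$, the orientation of $N$ is $dr\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. Choose a smooth concave function $f:[0,\infty)\to[0,1]$ with $f=kr$ near $0$ and $f=1$ for $r\ge2$. The metric
\[
dr^2+f^2\sigma_1^2+\sigma_2^2+\sigma_3^2
\]
extends smoothly over $S$, and its scalar curvature is $8-2f^2-2f''/f\ge6$.

For $u=\exp(-2\int_0^rf)$, the form
\[
d(u\sigma_1)=2u\,(-dr\wedge f\sigma_1+\sigma_2\wedge\sigma_3)
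\]
is anti-self-dual. It extends smoothly over $S$, with nonzero integral. Cutting $u$ off on $[r_0-2,r_0-1]$ creates a self-dual part of size $O(e^{-2r_0})$. Normalize the integral and take $r_0$ large.
\end{proof}

We prove both parts of Theorem \ref{thm:switch} at once. Let $Q$ be a point for part (1), and let $Q=\SU(2)/S^1=S^2$ for part (2). The structures $\fs$ and $\ft$ agree on $X$. Fix a $\spinc$ connection $B$ with flat determinant for their common restriction to $Y$. We need three pieces with boundary $Y$, each with the metric of Lemma \ref{lem:metric}.

\begin{itemize}
\item $N_\fs$ is the product family $Q\times N$, with the structure $\fs|_N$.

\item $N_\ft$ is $(N,\ft|_N)$ if $Q$ is a point. If $Q=S^2$, it is the family $\SU(2)\times_{S^1}N$. We identify its boundary isometrically with $Q\times Y$ by $[g,y]\mapsto([g],gy)$. Its clutching function relative to the boundary is $\gamma_S^{\pm1}$: a lift $D^2\to\SU(2)$ of the collapse $D^2\to Q$ is exactly a null-homotopy of the diagonal circle. The total space retracts to $\widetilde S=Q\times S$, so $\ft|_N$ extends to a family $\spinc$ structure. We have $H^2(Q\times Y)=H^2(Q)\oplus H^2(Y)$. After twisting by a line bundle from $Q$, we may therefore assume that the extension is pulled back from $Y$ on the boundary.

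\item The cap $C$ is a second copy of $N$, with core $S'$. We identify its boundary with $-Y$ by the orientation-reversing isometry $y\mapsto y^{-1}$. Since $H^2(C)\to H^2(Y)$ is onto, $\ft|_Y$ extends over $C$. Adding multiples of $S'$, we arrange $|c_1\cdot S'|\le k$.
\end{itemize}

On each piece choose a connection $A_0$, depending smoothly on $b\in Q$, that equals $B$ near the boundary. Integration over the core identifies the compactly supported cohomology $H^2_c(\operatorname{int}N;\R)$ with $\R$. So, adding compactly supported 1-forms, we can make the curvature the appropriate multiple of $\Omega$ on every fiber. Taking $\varepsilon$ small, we obtain
\begin{equation}\label{eq:psc}
s\ge6,\qquad|F_{A_0}^+|\le\tfrac14\qquad\text{on }N_\fs,\ N_\ft\text{ and }C.
\end{equation}
Let $I$ be a cylinder of length one over $Y$, with the connection $B$. Form the families of closed manifolds
\[
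Z_\fs=C\cup I\cup N_\fs,\qquad Z_\ft=C\cup I\cup N_\ft .
\]

\begin{lem}\label{lem:index}
The Dirac operator $D_{A_0}$ is invertible on the fibers of $Z_\fs$. It is injective on the fibers of $Z_\ft$, and its cokernels form a bundle $V\to Q$ of rank $\frac12(d(\fs)-d(\ft))$. If $Q=S^2$, then
\[
\langle c_1(V),[Q]\rangle=\pm\frac{n(n^2-k^2)}{24k}.
\]
\end{lem}

\begin{proof}
Injectivity follows from \eqref{eq:W} and \eqref{eq:psc}. The fibers have signature $-2$, so the index is $(c_1^2+2)/8$. For $Z_\fs$ we have $-4\le-2k\le c_1^2\le0$. The index is then an integer in $[-\frac14,\frac14]$, so it is zero. Replacing $\fs$ by $\ft$ changes $c_1^2$ by $4(d(\ft)-d(\fs))$, which gives the rank of $V$.

Let $Q=S^2$. Write $c$ for the first Chern class of the family $\spinc$ structure on $Z_\ft$, and $p_1$ for the vertical Pontryagin class. The family index theorem gives
\[
-\langle c_1(V),[Q]\rangle=\tfrac1{48}\langle c^3-p_1c,[Z_\ft]\rangle .
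\]
Rationally $c=\kappa\widetilde S+c'$, where $\kappa=-n/k$ and $c'$ is pulled back from $H^2(C,\partial C)$. The class $c'$ contributes nothing, because it is supported where the family is a product. The normal bundle $\nu$ of $\widetilde S=Q\times S$ has degree $\pm k$ on each factor. Also $p_1|_{\widetilde S}=e(TS)^2+e(\nu)^2=e(\nu)^2$. Thus $\widetilde S^3=p_1\cdot\widetilde S=\pm2k^2$, and the right side equals $\pm k^2(\kappa^3-\kappa)/24$.
\end{proof}

\section{Excision for the spinor equation}\label{sec:excision}

\subsection{Eliminating the connection}
Adding a multiple of $S$ to $H$, we may assume $H\cdot S=0$. The square does not decrease along the segment to this projection, so the invariants are unchanged.

Fix a metric and a connection $A_0$ on $X$ that equal the round cylinder and $B$ on a collar. Let $X'$ be the complement of the collar. Since $N$ is simply connected and negative definite, and $Y$ is a rational homology sphere, we can choose:
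\begin{itemize}
\item maps $v_1,\dots,v_{b_1}:M\to S^1$ that represent a basis of $H^1(M;\Z)$ and equal $1$ outside $X'$;
\item closed 2-forms $\mu_1,\dots,\mu_{b^+}$, supported in $X'$, whose classes span a maximal positive subspace of $H^2(M;\R)$, with $[\mu_1]=H$;
\item a smooth function $w:X\to[0,1]$ that equals $1$ on $X'$ and vanishes near $\partial X$.
\end{itemize}
We extend $w$ by zero, and put
\[
\cH=\operatorname{span}_\R\{v_j^{-1}dv_j\},\qquad W=\operatorname{span}_\R\{i\mu_j^+\},\qquad\eta=i\mu_1^+ .
\]
Let $\Gamma$ be the group of gauge transformations generated by the $v_j$ and the constants.

Let $T\ge1$ be a number to be fixed below. For $\fa\in\{\fs,\ft\}$, form the family
\[
M_\fa=X\cup([0,T+2]\times Y)\cup N_\fa
\]
over $Q$, with its connection $A_0$. We write $z$ for the coordinate along the neck, and we identify $[T+1,T+2]\times Y$ with $I$.

On every fiber, $W$ is a complement to the image of $d^+$. Indeed, that image is the orthogonal complement of the harmonic self-dual forms, and two maximal positive subspaces of $H^2$ pair perfectly. So on the fiber over $b$, every imaginary self-dual form $\xi$ has a unique decomposition
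\begin{equation}\label{eq:green}
\xi=d^+G_b\xi+P_b\xi,\qquad G_b\xi\text{ coexact},\quad P_b\xi\in W.
\end{equation}
The operator $G_b$ gains one derivative in every $L^p$-Sobolev space, $1<p<\infty$.

We use the perturbation $\mu=iF_{A_0}^++\mu_1^+$. It lies in $\Pi_H$ on every fiber, because $H\cdot[H_g]>0$. Every connection is gauge equivalent to $A_0+h+a$ with $h\in\cH$ and $a$ coexact, and the residual gauge group is $\Gamma$. The curvature equation becomes $d^+a=q(\phi)-\eta$. Hence \eqref{eq:SW} is equivalent to
\begin{equation}\label{eq:reduced}
D_{A_0+h+G_bq(\phi)}\,\phi=0,\qquad P_bq(\phi)=\eta .
\end{equation}
We have only solved for $a$ using an invertible linear operator, so the kernel and cokernel of the linearization are unchanged. The Euler class of \eqref{eq:reduced} is therefore the usual fundamental class $[\cM_\fa]$ of the parametrized moduli space.

\subsection{A Green operator that vanishes near the sphere}
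Attach $[0,\infty)\times Y$ to $X$, and rescale the metric conformally so that it is $e^{-2z}(dz^2+g_Y)$ on this end. Adding a point at infinity gives a closed orbifold $X_0$, in which the end is a flat unit ball modulo $\Z/k$. This orbifold does not depend on $T$, $b$ or $\fa$.

We have $b^+(X_0)=b^+(M)$, and self-duality is conformally invariant. Hodge theory on $X_0$ thus gives a decomposition $\xi=d^+G_0\xi+P_0\xi$ as in \eqref{eq:green}, with the same space $W$.

Choose a function $\beta$ with $|d\beta|\le2$ that equals $1$ on $X\cup\{z\le T\}$ and vanishes for $z\ge T+1$. For $\xi$ supported in $X$, we regard $\beta G_0\xi$ as a 1-form on every fiber of $M_\fs$ and of $M_\ft$.

\begin{lem}\label{lem:green}
There is a constant $C_1$, independent of $T$, such that for $\xi$ supported in $X$,
\[
d^+(\beta G_0\xi)=\xi-P_0\xi+E\xi,\qquad\sup|E\xi|\le C_1e^{-T}\|\xi\|_{L^2},
\]
where $E\xi$ is supported in $[T,T+1]\times Y$.
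\end{lem}

\begin{proof}
The identity holds with $E\xi=(d\beta\wedge G_0\xi)^+$. On the flat ball, $G_0\xi$ is killed by $d^*+d^+$. By the interior elliptic estimate, its flat norm is at most a constant times $\|\xi\|_{L^2}$ at every point with $z\ge1$. The cylindrical norm of a 1-form is $e^{-z}$ times its flat norm.
\end{proof}

Define constants, independent of $T$, by
\[
C_0=\sup_{X'}\big(\tfrac14|s|+|F_{A_0}^+|+|\eta|\big),\qquad R=4C_0\vol(X')^{1/2}.
\]
We now fix $T$ so that $C_1e^{-T}R\le\frac14$.

\subsection{The homotopy}
Let $(\fa,\fb)$ be $(\ft,\fs)$ or $(\fs,\ft)$. Consider triples $(b,h,\Phi)$ with $b\in Q$, $h\in\cH$ and $\Phi=(\phi,\psi)\ne0$. Here $\phi$ and $\psi$ are positive spinors of class $L^2_4$ on the fibers of $M_\fa$ and $Z_\fb$ over $b$. The $v_j$ act on $(h,\phi)$, and the constants in $\Gamma$ multiply both spinors. This action of $\Gamma$ is free. Let
\[
\cB_\fa=\{(b,h,\Phi)\mid\|wq(\phi)\|_{L^2}<R\}/\Gamma .
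\]
Let $\cL\to\cB_\fa$ be the line bundle associated with the character of $\Gamma$ by which it acts on $\psi$. This character is evaluation at a point of the neck, so $c_1(\cL)=x$.

For $\tau\in[0,1]$, put
\begin{align*}
A_\tau&=A_0+h+(1-\tau)\,G_bq(\phi)+\tau\,\beta G_0(wq(\phi)),\\
p_\tau(\phi)&=(1-\tau)\,P_bq(\phi)+\tau\,P_0(wq(\phi)).
\end{align*}
If $p_\tau(\phi)=\eta$, then \eqref{eq:green} and Lemma \ref{lem:green} give
\begin{equation}\label{eq:curv}
F_{A_\tau}^+=F_{A_0}^+-\eta+(1-\tau+\tau w)\,q(\phi)+\tau E(wq(\phi)).
\end{equation}

Over $I$, the spinors $\phi$ and $\psi$ are sections of the same bundle, and we set $\mathbf j(\phi,\psi)=(-\psi,\phi)$. Choose a smooth function $\theta(z)$ on $I$ that equals $0$ near $z=T+1$ and $\pi/2$ near $z=T+2$. Put $\Theta=\rho(d\theta)\,\mathbf j$, extended by zero outside $I$. Define
\[
\cF^\fa_{\tau,\lambda}(b,h,\Phi)=\Big((D_{A_\tau}\phi,\ D_{A_0}\psi)+\lambda\Theta\Phi,\ \ p_\tau(\phi)-\eta\Big),
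\]
where $(\tau,\lambda)$ runs along the path
\[
\Lambda=([0,1]\times\{0\})\cup(\{1\}\times[0,1]).
\]
This is a section of a bundle over $\cB_\fa$ whose fiber consists of pairs of negative spinors of class $L^2_3$, together with $W$. It differs from the complex linear family $D_{A_0}\oplus D_{A_0}$ by terms with compact derivative. So it is Fredholm, and orientations of $Q$, $\cH$ and $W$ orient its determinant line.

\begin{pro}\label{pro:compact}
The union over $\Lambda$ of the zero sets of $\cF^\fa_{\tau,\lambda}$ is compact. Moreover, for $\tau=\lambda=0$ every solution of the equations satisfies $\|wq(\phi)\|_{L^2}<R$.
\end{pro}

\begin{proof}
Zeros are smooth by elliptic regularity. If $\lambda\ne0$, then $\tau=1$, and both spinors are coupled to $B$ over $I$. There the linear operator is the Dirac operator of the connection
\[
\nabla^\lambda=\nabla+\lambda\,d\theta\otimes\mathbf j=e^{-\lambda\theta\mathbf j}\,\nabla\,e^{\lambda\theta\mathbf j}.
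\]
The Weitzenb\"ock formula is local. It therefore holds along all of $\Lambda$, with $\nabla^\lambda$ in place of $\nabla$ and with the same terms of order zero. At a zero it gives
\begin{equation}\label{eq:energy}
0=\|\nabla^\lambda\Phi\|_{L^2}^2+\int_{M_\fa}\Big(\tfrac s4|\phi|^2+\langle F_{A_\tau}^+,q(\phi)\rangle\Big)+\int_{Z_\fb}\Big(\tfrac s4|\psi|^2+\langle F_{A_0}^+,q(\psi)\rangle\Big),
\end{equation}
where the integrals are over the fibers at $b$.

Substitute \eqref{eq:curv}. The quartic term is at least $\frac12w|\phi|^4$. The error term vanishes on $X'$, and elsewhere it has norm at most $C_1e^{-T}R\le\frac14$. Outside $X'$, and on $Z_\fb$, we have $\eta=0$ and \eqref{eq:psc}. The quadratic terms there are at least $(\frac32-\frac14-\frac14)$ times the squared norm of the spinor. With $y=(\int w|\phi|^4)^{1/2}$, we get
\[
\int_{M_\fa\setminus X'}|\phi|^2+\int_{Z_\fb}|\psi|^2+\tfrac12y^2\ \le\ C_0\int_{X'}|\phi|^2\ \le\ C_0\vol(X')^{1/2}\,y .
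\]
Thus $\|wq(\phi)\|_{L^2}\le y\le R/2$, and $\Phi$ is bounded in $L^2$. The assumption $\|wq(\phi)\|_{L^2}<R$ was used only to bound the error term, which is absent when $\tau=0$. This proves the second assertion.

For compactness, use the Weitzenb\"ock formula pointwise and discard the nonnegative terms. With the positive Laplacian, this gives
\[
\Delta(|\phi|^2+|\psi|^2)\le C_2(|\phi|^2+|\psi|^2)
\]
on the interior of $I$, for a uniform constant $C_2$. Away from the support of $d\theta$, the same inequality holds for $|\phi|^2$ and $|\psi|^2$ separately. The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} now bounds $\Phi$ in $L^\infty$.

Modulo $\Gamma$ we may assume that $h$ is bounded. Then $A_\tau-A_0$ is bounded in $L^p_1$ for all finite $p$, and the Dirac equation bounds $\Phi$ in $L^p_1$. Repeating these two steps bounds all derivatives, so every sequence of zeros has a convergent subsequence. The limit satisfies $\|wq(\phi)\|_{L^2}\le R/2$. It also has $\phi\ne0$, because $p_\tau(\phi)=\eta\ne0$. Hence it lies in $\cB_\fa$.
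\end{proof}

\subsection{Proof of the switching formula}
\begin{proof}[Proof of Theorem \ref{thm:switch}]
Define a complex linear map $U$, from pairs $(\phi,\psi)$ on $M_\ft\sqcup Z_\fs$ to pairs $(\phi',\psi')$ on $M_\fs\sqcup Z_\ft$, as follows:
\[
(\phi',\psi')=
\begin{cases}
(\phi,\psi)&\text{on }X\cup\{z\le T+1\}\text{ and on }C,\\
e^{\theta\mathbf j}(\phi,\psi)&\text{on }I,\\
(-\psi,\phi)&\text{on }N_\fs\text{ and }N_\ft .
\end{cases}
\]
The last line makes sense because $\psi$ and $\phi'$ live on $N_\fs$, while $\phi$ and $\psi'$ live on $N_\ft$. The same formula applies to negative spinors. The map $U$ is a $\Gamma$-equivariant isomorphism, and
\[
U^{-1}(D_{A_0}\oplus D_{A_0})\,U=D_{A_0}\oplus D_{A_0}+\Theta .
\]
At $\tau=1$, all the other terms of the section depend only on $h$ and $\phi|_X$. They are supported in $X\cup\{z\le T+1\}$, and they are given by the same formulas for $\fs$ and $\ft$. Hence $U$ identifies $\cB_\ft$ with $\cB_\fs$, preserves $\cL$, the projection to $Q$ and the orientations, and satisfies
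\[
U^{-1}\cF^\fs_{1,0}\,U=\cF^\ft_{1,1}.
\]
By Proposition \ref{pro:compact}, it follows that
\begin{equation}\label{eq:chain}
U_*[\cF^\ft_{0,0}]=U_*[\cF^\ft_{1,1}]=[\cF^\fs_{1,0}]=[\cF^\fs_{0,0}].
\end{equation}

At $\tau=\lambda=0$, the equations are \eqref{eq:reduced} together with $D_{A_0}\psi=0$. By Lemma \ref{lem:index}, the component of the last equation in the image of $D_{A_0}$ cuts out $\psi=0$ transversely. Its component in the cokernel vanishes identically. The cokernel is zero for $Z_\fs$, and it defines the bundle $V\otimes\cL$ for $Z_\ft$. Also $M_\fs$ is a constant family. Therefore
\[
[\cF^\ft_{0,0}]=[\cM_\ft],\qquad[\cF^\fs_{0,0}]=e(V\otimes\cL)\cap\big([Q]\times[\cM(\fs)]\big).
\]
Let $\ell=\frac12(d(\fs)-d(\ft))$ be the rank of $V$.

If $Q$ is a point, then $e(V\otimes\cL)=x^\ell$. Pairing \eqref{eq:chain} with $x^{d(\ft)/2}$ proves (1).

If $Q=S^2$ and $d(\ft)=-2$, then $[\cM_\ft]$ has dimension zero and degree $\pm\SW_H(\gamma_S,\ft)$. The space $\cM(\fs)$ has dimension $2\ell-2$. If $\ell=0$, both sides of (2) vanish. Otherwise $e(V\otimes\cL)=x^\ell+c_1(V)\,x^{\ell-1}$, and $x^\ell$ vanishes on $\cM(\fs)$. So
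\[
\SW_H(\gamma_S,\ft)=\pm\langle c_1(V),[Q]\rangle\,\SW_H(\fs),
\]
and Lemma \ref{lem:index} gives (2).
\end{proof}

\section{Independence of the twists}\label{sec:applications}

We use two elementary facts. First, $c_1(\ft)\cdot S\equiv k\pmod2$. Second, the coefficient in Theorem \ref{thm:switch}(2) is zero if $|n|\le k$, and it is $\pm1$ if $|n|=k+2$.

\subsection{Symplectic 4-manifolds}
Here all invariants are taken with $H=[\omega]$, and we write $\omega(e)=e\cdot[\omega]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma=\sum a_i\gamma_{S_i}$ be a nonempty finite combination. Here the spheres $S_i$ represent distinct elements of $R_M$, and every $a_i$ is nonzero. Put $k_i=-S_i\cdot S_i$, so that $c_1(\fs_J)\cdot S_i=2-k_i$. It suffices to find a homomorphism that vanishes on the image of $\pi_1(\Symp(M,\omega))$ but not on $\gamma$.

We may assume $\omega(S_i)\ge0$ for all $i$. If $k_i=2$, this is a choice of sign for the class. If $k_i=1$, then $d(\fs_J+S_i)=0$, and Theorem \ref{thm:switch}(1) gives
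\[
\SW_H(\fs_J+S_i)=\pm\SW_H(\fs_J)=\pm1.
\]
So $\omega(S_i)>0$ by Theorem \ref{thm:taubes}(2).

Number the spheres so that $\omega(S_1)$ is largest, and put $\ft=\fs_J-S_1$. Then $d(\ft)=-2$ by \eqref{eq:dim}. We show that $\SW_H(-,\ft)$ is the required homomorphism.

Let $\delta$ be a loop of symplectomorphisms. The space of compatible almost complex structures is contractible, so the loop $\delta^*J$ bounds a disk $\{J_b\}$ in it. The pairs $p_{J_b,r}$ fill the loop $\delta^*p_{J,r}$. For large $r$ they admit no solutions, by Theorem \ref{thm:taubes}(2) with $e=-S_1$. Thus $\SW_H(\delta,\ft)=0$.

Next, $c_1(\ft)\cdot S_1=k_1+2$. Theorem \ref{thm:switch}(2) with $\fs=\fs_J$ gives $\SW_H(\gamma_{S_1},\ft)=\pm1$.

Finally, let $i\ne1$ and $n=c_1(\ft)\cdot S_i$. We claim that $\SW_H(\gamma_{S_i},\ft)=0$. If $|n|\le k_i$, the coefficient in Theorem \ref{thm:switch}(2) vanishes. Otherwise $|n|\ge k_i+2$. Let $\epsilon$ be the sign of $n$, and put $\ft'=\ft+\epsilon S_i$. Then
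\[
d(\ft')=|n|-k_i-2\ge0 .
\]
The two parts of Theorem \ref{thm:switch}, applied to $\ft'$ and $\ft$ with the same $\fs$, show that $\SW_H(\gamma_{S_i},\ft)$ is a multiple of $\SW_H(\ft')$. Now $\ft'=\fs_J+e$ with $e=\epsilon S_i-S_1$. The class $e$ is nonzero, because $S_i$ and $S_1$ give different elements of $R_M$. It satisfies $\omega(e)\le0$ by the choice of $S_1$. So $\SW_H(\ft')=0$ by Theorem \ref{thm:taubes}(2), which proves the claim.

We conclude that $\SW_H(\gamma,\ft)=\pm a_1\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We need only show that $R_M$ is nonempty. Let $S$ be the given sphere, of square $-k$, oriented so that $n=c_1(\fs_J)\cdot S\ge0$. If $n=0$, then $k=2$ and $S$ lies in $R_M$.

Otherwise $d(\fs_J+S)=n-k$ is even and nonnegative, so $\SW_H(\fs_J+S)=\pm1$ by Theorem \ref{thm:switch}(1). Thus there are solutions at $p_{J,r}$ for all large $r$. By Taubes \cite[Theorem 1.3]{Taubes96}, this implies that the class of $S$ is represented by a $J$-holomorphic curve, possibly with several components and multiplicities. Since $S\cdot S<0$, positivity of intersections gives a component of negative square. For generic $J$, the index and adjunction formulas force this component to be an embedded sphere of square $-1$. Its class lies in $R_M$.
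\end{proof}

\subsection{Smooth 4-manifolds}
Fix a metric $g$, and let $H$ be the class of a nonzero $g$-self-dual harmonic form. Finiteness statements like the next lemma appear in \cite{BaragliaK3,Lin}. We include a proof that keeps track of the chamber.

\begin{lem}\label{lem:finite}
Fix $\gamma\in\pi_1(\Diff(M))$. Consider the $\spinc$ structures $\ft$ with $d(\ft)=-2$, and require $c_1(\ft)\cdot H<0$ if $b^+(M)=1$. Then $\SW_H(\gamma,\ft)=0$ for all but finitely many such $\ft$.
\end{lem}

\begin{proof}
Fill the loop $\gamma^*g$ by a disk of metrics $g_b$. The class $c=c_1(\ft)$ has fixed square. Let $c_b$ and $c_*$ be its self-dual parts for $g_b$ and $g$. Fix a norm on $H^2(M;\R)$. The number $2c_b^2-c^2$ is the squared $L^2(g_b)$-norm of the harmonic representative of $c$. So there is $\epsilon>0$ such that $c_b^2\ge\epsilon|c|^2$ for all $b$, once $|c|$ is large.

A solution at $(g_b,0)$ bounds $c_b^2$, by the usual estimate for $F_A^+$ from \eqref{eq:W}. Hence for large $|c|$ there are no solutions over the disk of pairs $(g_b,0)$.

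It remains to identify the chamber. Choose $\delta>0$, independent of $c$, so small that $c_b^2+\delta\,c_b\cdot c_*>0$ for all $b$ and all large $|c|$. Put $H'=-c-\delta c_*$. Then $H'\cdot H'>0$ for large $|c|$, and the choice of $\delta$ says that the disk lies in $\Pi_{H'}$. If $b^+(M)=1$, then $H'\cdot H=-(1+\delta)\,c\cdot H>0$. So in every case $H'$ and $H$ lie in the same component of the positive cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summand}]
Write $\gamma_i=\gamma_{S_i}$. After discarding finitely many $i$, we construct an integer $m>0$ and homomorphisms $f_i:\pi_1(\Diff(M))\to\Z$ with two properties:
\begin{itemize}
\item $f_i(\gamma_i)=m$ for every $i$;
\item for each loop $\gamma$, only finitely many $f_i(\gamma)$ are nonzero.
\end{itemize}

In case (1), let $\mathcal A$ be the finite set of $\fs$ with $d(\fs)=0$ and $\SW(\fs)\ne0$. Let $m$ be the greatest common divisor of their invariants. Suppose $\fs\in\mathcal A$ and $c_1(\fs)\cdot S_i\ne0$. Then one of $\fs\pm S_i$ has $d\ge0$, and so has nonzero invariant by Theorem \ref{thm:switch}(1). This can happen for only finitely many $i$, which we discard. For the remaining $i$, Theorem \ref{thm:switch}(2) gives
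\[
\SW(\gamma_i,\fs-S_i)=\pm\SW(\fs)\qquad(\fs\in\mathcal A).
\]
Take for $f_i$ an integer combination of the homomorphisms $\SW(-,\fs-S_i)$ with $f_i(\gamma_i)=m$.

In case (2), the complement $H^\perp$ is negative definite, so $|S_i\cdot H|\to\infty$. Choose the signs of the classes so that $S_i\cdot H\to+\infty$. Theorem \ref{thm:switch}(2) gives
\[
\SW_H(\gamma_i,\fs-S_i)=\pm\SW_H(\fs),\qquad\SW_{-H}(\gamma_i,\fs+S_i)=\pm\SW_{-H}(\fs).
\]
These integers are coprime, by the wall-crossing formula. Put $m=1$, and take for $f_i$ a combination of $\SW_H(-,\fs-S_i)$ and $\SW_{-H}(-,\fs+S_i)$ with $f_i(\gamma_i)=1$.

In both cases the second property follows from Lemma \ref{lem:finite}. In case (2) we apply it to both $H$ and $-H$.

Passing to a subsequence, we can now arrange that $f_j(\gamma_i)=0$ for $j>i$. The homomorphism
\[
F=(f_j)_j:\pi_1(\Diff(M))\to\bigoplus_j\Z
\]
is triangular on the $\gamma_i$, with diagonal entries $m$. So the $F(\gamma_i)$ are linearly independent, and the image of $F$ is free of infinite rank. The group $\pi_1(\Diff(M))$ is abelian, so this image splits off as a summand. If $m=1$, then $F$ maps the span of the $\gamma_i$ isomorphically onto $\bigoplus_j\Z$. This span is then itself a summand.
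\end{proof}

\end{document}
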